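\documentclass[10pt,aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Black hole horizons in a collisionless universe become comoving if the seed mass is finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent It was recently argued, without field equations and without radial flux, that black hole apparent horizons end up comoving with the universe. Does this happen in the actual evolution of matter and geometry? We prove that it does for a class of spherical solutions of the Einstein--Vlasov equations with small velocity dispersion. If the initial slice has finite positive ADM mass $m$, the horizon mass is asymptotic to $(2/3\pi)^{2/3}m\,a(t)$, where $a$ is the scale factor. Other fall-off rates of the initial curvature give growth as $a^k$ with any $k$ between $3/4$ and $3/2$, so comoving growth is not universal.
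\end{abstract}
\maketitle

\medskip\noindent{\it Introduction}---The black holes powering the earliest quasars are hard to assemble by known processes \cite{Inayoshi}. This difficulty has renewed interest in the idea that a black hole gains mass as the universe expands. The effect is usually written as $M\propto a^k$, with $a(t)$ the scale factor of the Friedmann-Lema\^itre-Robertson-Walker (FLRW) background \cite{Croker21}. Evidence for $k\approx3$ has been reported \cite{Farrah} and disputed \cite{Rodriguez,Andrae}.

Theory has not settled the matter. The classic solutions of McVittie \cite{McVittie} and of Einstein and Straus \cite{ES} have a constant mass parameter. Exact solutions with comoving horizons \cite{Cadoni} and linearized ones with adjustable $k$ \cite{Croker26} have also been constructed. All of these start from a special form of the metric. Faraoni and Rinaldi \cite{FR} made a general proposal: a spherical apparent horizon eventually becomes comoving, meaning that its areal radius divided by $a$ tends to a constant. Their argument is kinematical, does not determine the constant, and leaves open the case of a radial flux through the horizon.

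The closest dynamical results concern dust. In the Newtonian theory of secondary infall \cite{GG,FG,Bertschinger} the mass bound to a point seed grows as $a$, and extended seeds give other powers. This scaling has been applied to primordial black holes \cite{Mack,DeLuca,Lacki}, and its relativistic counterpart can be read off the Lema\^itre-Tolman-Bondi solutions \cite{LTB} (see also \cite{FM}). Dust, however, has neither velocity dispersion nor angular momentum. For a collisionless gas, which has both, Andr\'easson and Rein \cite{AR} proved that suitable asymptotically flat solutions follow Oppenheimer-Snyder collapse until a trapped surface forms.

A comparison over a finite time cannot decide the late behaviour of a cosmological horizon. The black hole feeds on ever more distant matter, whose angular momentum is unbounded. At large distances the thermal corrections exceed the perturbation due to the seed by an arbitrarily large factor, and errors are amplified by the Jeans instability. Here we control the nonlinear Einstein--Vlasov evolution outside the black hole for all time. We obtain the growth law of the horizon with radial flux included, and we identify the property of the initial data that makes it comoving.

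\medskip\noindent{\it Apparent horizons}---We set Newton's constant, the speed of light and the particle mass to one, take $\Lambda=0$, and use the line element
\be
ds^2=-dt^2+B^2(t,r)\,dr^2+R^2(t,r)\,d\Omega_{(2)}^2
\ee
with $B(0,r)=1$. Thus $t$ is the proper time of the free observers orthogonal to the initial slice. Dots and primes stand for $\partial_t$ and $\partial_r$. With $U=\dot R$ and $\Gamma=R'/B$, the Misner-Sharp mass \cite{MS} is given by
\be\label{MS}
2M/R=1+U^2-\Gamma^2 .
\ee
The null expansions are $2(U\pm\Gamma)/R$, so a black hole apparent horizon has $R=2M$ and $U<0$.\footnote{Ref.~\cite{FR} takes $\dot R>0$ at the horizon. The nonzero null expansion is then positive, as on a white hole horizon. The same objection was raised against the Thakurta metric in \cite{HMS}.} We write $h=\dot B/B$, $\lambda=U/R$ and $\mu=M/R^3$.

Let $w$ be the radial momentum of a particle in the orthonormal frame and $z$ the modulus of its tangential momentum. Put $P^2=w^2+z^2$ and $\gamma=\sqrt{1+P^2}$. The distribution function $f\ge0$ is constant along the geodesics
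\begin{gather}
\frac{dr}{dt}=\frac{w}{\gamma B},\qquad
\frac{dw}{dt}=-hw+\frac{\Gamma z^2}{\gamma R},\nonumber\\
\frac{dz}{dt}=-\lambda z-\frac{\Gamma wz}{\gamma R},\label{geo}
\end{gather}
which conserve the angular momentum $Rz$. In terms of the moments
\be
(\rho,j,p,S)=\int\Big(\gamma,\,w,\,\frac{w^2}{\gamma},\,\frac{1+2z^2}{\gamma}\Big)f\,d^3P,
\ee
the Einstein equations consist of the evolution equations
\begin{subequations}\label{evol}
\begin{align}
\dot\lambda&=-\lambda^2-\mu-4\pi p,\label{evl}\\
\dot h&=-h^2+2\mu-4\pi S,\label{evh}\\
\dot\mu&=-3\lambda\mu-4\pi(p\lambda+j\Gamma/R),\label{evm}\\
\dot\Gamma&=4\pi Rj,\label{evg}
\end{align}
\end{subequations}
and the constraints
\be\label{con}
\frac{U'}{B}=h\Gamma+4\pi Rj,\qquad
\frac{\Gamma'}{BR}=\mu+h\lambda-4\pi\rho .
\ee
They imply
\begin{align}
\dot M&=-4\pi R^2(pU+j\Gamma),\nonumber\\
M'&=4\pi R^2B(\rho\Gamma+jU).\label{dM}
\end{align}
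We work in regions $\D=\{r\ge r_0,\ 0\le t\le\tau(r)\}$, where $\tau$ is piecewise smooth, $\tau(r_0)=0$ and $0\le\tau'<B$. The boundary $t=\tau(r)$ is spacelike, so nothing enters $\D$ through it.

The local theory is standard. Equations~\eqref{geo} and \eqref{evol} contain no radial derivatives of $B,h,\lambda,\mu,\Gamma/R$. Iteration therefore gives a unique smooth solution, for a time controlled by the $C^1$ norms of the data and the size of the momenta. The constraints propagate, because their violations obey linear homogeneous equations at fixed $r$. The solution continues as long as $B^{\pm1},R^{-1},h,\lambda,\mu,\Gamma$ and the particle momenta stay bounded. Indeed, for neighbouring geodesics the variations $B\,\delta r$, $\delta w+\gamma hB\,\delta r$ and $\delta z$ obey a linear system from which $h'$ cancels and whose coefficients are bounded by \eqref{evol} and \eqref{con}. This device, due to Rein and Rendall \cite{RR}, bounds the first derivatives of $f$. The remaining derivatives then obey linear equations.

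To specify the initial state we start from smooth dust data on $r\ge r_0$, labelled by a subscript $0$, with $\rho_0>0$ and $j=0$. The unit of length is the initial Hubble radius at infinity, and $\simeq$ means that a ratio tends to one. We make two assumptions.

(i) For some $m>0$ and $0<s<2$, as $r\to\infty$,
\be\label{tail}
1-\Gamma_0\simeq m\,r^{-s},\qquad \Gamma_0'\simeq s\,m\,r^{-1-s}.
\ee
The functions $h_0-1$, $\lambda_0-1$, $\mu_0-\frac12$ and $\rho_0-\frac{3}{8\pi}$ are $O(r^{-2-s})$, with derivatives $O(r^{-3-s})$.

(ii) The dust solution is smooth, with $B,R>0$, on a region $\D$ whose boundary at large $r$ is the locus $R=M$, $U<0$.

The second assumption says that dust shells do not cross outside the black hole. The data need not be close to FLRW at finite $r$, and explicit examples are given below.

We now replace the dust by a gas. Fix a smooth nonincreasing function $F$, positive at $0$ and vanishing on $[1,\infty)$. For $0<\sigma\le1$ take
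\be
f_0=\rho_0(r)F_\sigma(P),\quad
F_\sigma(P)=\frac{F(P/\sigma)}{\int\gamma F(P/\sigma)\,d^3P},
\ee
with $f_0$ smooth in the momentum vector. The constraints are unchanged, and the velocity dispersion does not decay at infinity. The background is the flat FLRW solution with $f=\frac{3}{8\pi}F_\sigma(aP)$ and $a(0)=1$. Its Hubble rate obeys
\be\label{bg}
H^2a^3=2u+O(a^{-2}),\quad \dot H/H^2=-\tfrac32+O(a^{-2}),
\ee
where $u=\frac12\int F_\sigma d^3P\in[2^{-3/2},\frac12]$ is $4\pi/3$ times the initial rest-mass density. Our result is the following.

\smallskip
{\it For every $F$ and all dust data satisfying {\rm(i)} and {\rm(ii)} there is $\sigma_0>0$ with this property. If $0<\sigma<\sigma_0$, the Einstein--Vlasov solution is smooth for all $t\ge0$ outside a spacelike boundary that is trapped at late times. In this region every late slice contains exactly one black hole apparent horizon. The horizon is spacelike, its mass increases, and as $t\to\infty$
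\be\label{main}
M_\AH\simeq u^{1-k}\Big[\Big(\frac{2}{3\pi}\Big)^{2/3}m\,a(t)\Big]^{k},\quad k=\frac{3}{2+s}.
\ee
The mass on the event horizon obeys the same law.}
\smallskip

The next four sections contain the proof. Constants $C$ are independent of $\sigma$ and of the shell considered.

\medskip\noindent{\it Comparison with a homogeneous gas}---Slow particles travel only a short comoving distance, so each shell should evolve almost as if its surroundings were uniform. This is a kinetic form of the separate universe approximation \cite{SB}, and we need to bound its error.

Fix a shell $r=X$ and put $Q_{x,y}^2=e^{2x}w^2+e^{2y}z^2$. The {\it reference solution}, marked by bars, solves \eqref{evl}--\eqref{evm} as ordinary differential equations, with the initial values at $X$ and with
\be
\bar f=\rho_0(X)F_\sigma(Q_{\bar x,\bar y}),\quad
\bar x=\int_0^t\bar h\,dt,\quad \bar y=\int_0^t\bar\lambda\,dt .
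\ee
In particular $\bar j=0$.

Suppose that all particles in $\D$ have $|dr/dt|\le V(t)$. Followed backwards, they stay in the window
\be
\W=\D\cap\Big\{t\le T,\ |r-X|\le\int_t^TV\,dt\Big\}.
\ee
Suprema below are taken over the time slices of $\W$. These slices shrink, so differential inequalities pass to the suprema in the sense of upper derivatives. Let
\be
\alpha=\int_0^t\sup|h-\bar h|\,dt,\quad
\beta=\int_0^t\sup|\lambda-\bar\lambda|\,dt ,
\ee
so that $|\ln B-\bar x|\le\alpha$ and $|\ln(R/R_0)-\bar y|\le\beta$. Define $x_\pm=\bar x\pm(\alpha+\Theta)$ and $y_\pm=\bar y\pm(\beta+\Theta)$, where $\Theta(0)=0$ and
\be\label{Theta}
\dot\Theta=\sigma e^{-y_-}\sup|\Gamma/R|\,\sinh(|\bar x-\bar y|+\alpha+\beta).
\ee
Along a geodesic in $\W$, the quantities $Q_\pm=Q_{x_\pm,y_\pm}$ obey
\begin{align}
\frac12\frac{dQ_\pm^2}{dt}={}&(\dot x_\pm-h)e^{2x_\pm}w^2+(\dot y_\pm-\lambda)e^{2y_\pm}z^2\nonumber\\
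&+\frac{\Gamma wz^2}{\gamma R}\big(e^{2x_\pm}-e^{2y_\pm}\big).
\end{align}
The last term has modulus at most $z\,|\Gamma/R|\,|\sinh(x_\pm-y_\pm)|\,Q_\pm^2$, which is at most $\dot\Theta Q_\pm^2$ when $Q_\pm\le\sigma$. In this range, therefore, $Q_+$ cannot decrease and $Q_-$ cannot increase. Both equal $P$ at $t=0$.

It follows that every particle in $\W$ has $Q_-\le\sigma$, and hence
\be\label{speed}
|w|\le\sigma e^{-x_-},\qquad |dr/dt|\le\sigma e^{-2x_-}.
\ee
Assume also that $\sigma e^{-2x_-}<V$. Then any geodesic with $Q_+<\sigma$, occupied or not, stays in $\W$ when followed backwards. Since $F$ is nonincreasing, we obtain
\be\label{sandwich}
e^{-\eta}F_\sigma(Q_+)\le\frac{f}{\rho_0(X)}\le e^{\eta}F_\sigma(Q_-),
\ee
where $\eta$ is the supremum of $|\ln(\rho_0/\rho_0(X))|$ at $t=0$.

The weights defining $S$ and $p$ are nonnegative, so we can integrate \eqref{sandwich}. Rescaling $w$ and $z$ gives the Jacobian $e^{-x_\pm-2y_\pm}$. For $j$ we subtract the lower bound, which is even in $w$. Put $\Delta=\alpha+2\beta+3\Theta+\eta$ and $v=\sigma\max(e^{-\bar x},e^{-\bar y})$. For $\Delta\le1$ and bounded $v$ the result is
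\begin{gather}
|S/\bar S-1|\le\Delta\,(1+C\Delta+Cv^2),\nonumber\\
|p-\bar p|\le Cv^2\bar S\Delta,\qquad |j|\le Cv\bar S\Delta .\label{mom}
\end{gather}
The leading coefficient in the first inequality is exactly one. This will keep the growth rate of the errors close to the Jeans rate.

\medskip\noindent{\it Expansion and turnaround}---In this section and the next, $X$ is large, $\sigma$ is small, $T=\infty$ and
\be\label{V}
V=(1+t)^{-4/3},
\ee
so that $|r-X|\le3$ in $\W$. We assume that the solution exists up to some time, that the particles obey this speed bound, and that $R\ge M/2$ at the points of $\W$ where $U<0$. These assumptions will be removed afterwards. Limits refer to $X\to\infty$ and are uniform in $\sigma$ and on $\W$. The small parameter is
\be
\epsilon=2m\,X^{-2-s}.
\ee

We first solve for the reference solution. Its density obeys $\dot{\bar\rho}=-\bar h(\bar\rho+\bar p)-\bar\lambda(\bar\rho+\bar p+\bar S)$, and differentiation shows that
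\begin{align}
\kappa_1&=e^{2\bar y}(2\bar\mu-\bar\lambda^2),\nonumber\\
\kappa_2&=e^{\bar x+\bar y}(4\pi\bar\rho-\bar\mu-\bar h\bar\lambda)
\end{align}
are constant. Equations~\eqref{MS}, \eqref{con} and \eqref{tail} give $\kappa_1\simeq\epsilon$ and $\kappa_2\simeq-s\epsilon/2$. While $\bar\lambda>0$ we use $y=\bar y$ as time, with unknowns $b=\bar x-\bar y$ and $\nu=e^{3y}\bar\mu$. Writing $\varrho(b,y)=4\pi e^{3y}\bar\rho$ and $\varpi(b,y)=4\pi e^{3y}\bar p$, we have
\be\label{refode}
\frac{d\nu}{dy}=-\varpi,\quad
\frac{db}{dy}=\frac{\varrho-3\nu+(\kappa_1-\kappa_2e^{-b})e^y}{2\nu-\kappa_1e^y}.
\ee
For $\kappa_1=\kappa_2=0$ these admit the FLRW solution $b=0$, $\nu=\nu_F\equiv\varrho(0,y)/3$. Now $\varrho$ decreases with $b$, and $|\partial_b\varpi|\le Ce^{-2y}$. Hence, while $|b|\le1$ and the denominator in \eqref{refode} exceeds $u$,
\begin{align}
|\nu-\nu_F|&\le C\epsilon+C\int_0^ye^{-2\tilde y}|b|\,d\tilde y,\nonumber\\
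d|b|/dy&\le C|\nu-\nu_F|+C\epsilon e^y .
\end{align}
Gronwall's inequality for $e^{-y}|b|$ gives $|b|\le C\epsilon e^y$, and then $|\nu-\nu_F|\le C\epsilon$ and $|db/dy|\le C\epsilon e^y$. The two provisos therefore persist while $\epsilon e^y$ is below a small constant. Integrating $\bar\lambda^2=e^{-3y}(2\nu-\kappa_1e^y)$ to recover $t$, we find
\begin{gather}
|\bar x-\ln a|+|\bar y-\ln a|+|\ln(2\bar\mu/H^2)|\le C\epsilon a,\nonumber\\
|\bar h/H-1|+|\bar\lambda/H-1|\le C\epsilon a .\label{ref}
\end{gather}

In terms of $Y=\epsilon e^{\bar y}$ and $\epsilon^{3/2}t$, the thermal terms vanish as $X\to\infty$ and $\nu\simeq u$. Thus $Y$ converges to the cycloid
\be\label{cyc}
Y=u(1-\cos\psi),\qquad \epsilon^{3/2}t=u(\psi-\sin\psi).
\ee
The limit of the second equation in \eqref{refode} is linear:
\be
\frac{de^b}{dy}=\frac{3u+sY/2-(3u-Y)e^b}{2u-Y}.
\ee
Its homogeneous solutions diverge as $Y^{-3/2}$ when $Y\to0$, so \eqref{ref} selects the only bounded solution,
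\be\label{eb}
e^b=3+s-\tfrac32(2+s)\,t\bar\lambda .
\ee
This is positive because $t\bar\lambda\le2/3$ on the cycloid. The system \eqref{evol} is regular at turnaround, so the convergence extends to any fixed $\psi_1\in(3\pi/2,2\pi)$. So does \eqref{ref}, since $\epsilon a$ is of order one on the added interval. Call the corresponding time $t_1(X)$. Equations~\eqref{cyc} and \eqref{eb} give $\bar\lambda<0<\bar h$ there, and $e^b\to\infty$ as $\psi_1\to2\pi$. We shall fix $\psi_1$ in terms of $F$ and $s$ alone.

We now compare the true solution with the reference for $t\le t_1$. Let $N=\ln a$ and
\begin{gather}
A_1=\frac{\sup|\lambda-\bar\lambda|}{H},\qquad A_2=\sup\Big|\ln\frac{\mu}{\bar\mu}\Big|,\nonumber\\
A_3=\frac{\sup|h-\bar h|}{H},\\
E=48A_1+24A_2+2A_3+3\alpha+6\beta+9\Theta .\nonumber
\end{gather}
By (i), $E(0)$ and $\eta$ are at most $C\epsilon/X$. Assume provisionally that $E\le X^{-1/4}$ and $|\Gamma-1|\le\frac12$. Then $v\le C/a$ and $|\Gamma/R|\le C/(Xa)$. Moreover $\sigma e^{-2x_-}\le C\sigma a^{-2}\le V/2$ for small $\sigma$, so \eqref{mom} applies.

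Subtracting the reference equations from \eqref{evol} and using \eqref{bg}, \eqref{Theta}, \eqref{mom} and \eqref{ref} gives
\begin{align}
dA_1/dN&\le-\tfrac12A_1+\tfrac12A_2+\mathcal R,\nonumber\\
dA_2/dN&\le3A_1+\mathcal R,\nonumber\\
dA_3/dN&\le-\tfrac12A_3+A_2+\tfrac32(\alpha+2\beta+3\Theta)+\mathcal R,\nonumber\\
d\Theta/dN&\le\mathcal R,
\end{align}
together with $d\alpha/dN=A_3$ and $d\beta/dN=A_1$. The remainder is
\be
\mathcal R=C\big(a^{-1/2}+\epsilon a+E\big)E+C\epsilon a^{1/2}/X .
\ee
Its last term accounts for $\eta$ and for the contribution of $|\bar x-\bar y|\le C\epsilon a$ to \eqref{Theta}. The weights in $E$ were chosen so that these inequalities sum to
\be
dE/dN\le\tfrac98E+C\mathcal R .
\ee
Since $\epsilon a\le C$, the integral of $a^{-1/2}+\epsilon a+E$ with respect to $N$ is bounded. Gronwall's inequality and $s<2$ now yield
\be\label{err}
E\le C\frac{\epsilon}{X}\,a^{9/8}\le \frac{C}{X\epsilon^{1/8}}\le CX^{-1/2}.
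\ee
Equation~\eqref{evg} then gives
\be
|\Gamma-\Gamma_0|\le CX\int a^{-3/2}(E+\eta)\,dN\le C\epsilon .
\ee
Both provisional bounds are improved, so they hold up to $t_1$. On this interval the particle speeds are at most $V/2$. Also, $U<0$ is possible only when $\epsilon a$ is of order one, and then $R/M\ge X^s/C$.

\medskip\noindent{\it Plunge}---The radius must still shrink by a factor of order $X^s$ before the shell is trapped. We follow this stage directly, without the reference solution. Let $Y_1$ and $b_1$ be the limiting values at $\psi_1$. At $t=t_1$, Eq.~\eqref{err} gives $h>0$, $U<0$, $\Gamma\simeq1$ and
\begin{gather}
M\simeq M_1\equiv uX^3,\qquad R\simeq R_1\equiv XY_1/\epsilon,\nonumber\\
B\simeq B_1\equiv e^{b_1}R_1/X,\label{start}\\
U^2\simeq 2M_1/R_1-\epsilon X^2=(1+\cos\psi_1)M_1/R_1 .\nonumber
\end{gather}
Note that $M_1/R_1$ is of order $X^{-s}$. By \eqref{speed} the particles have $|w|\le w_1\equiv2\sigma/B_1$, which is of order $\sigma\epsilon$. At all times $Rz\le2\sigma X$ and $f\le C_F\sigma^{-3}$, where $C_F$ depends only on $F$.

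For $t\ge t_1$ assume provisionally that
\begin{gather}
h\ge0,\qquad U\le-\tfrac12\sqrt{M_1/R},\nonumber\\
|\Gamma-1|\le\tfrac12,\qquad |M/M_1-1|\le\tfrac12 .\label{boot}
\end{gather}
Then $R\ge M_1/4$. As long as a particle has $|w|\le2w_1$, it moves with $dR/dt=U+\Gamma w/\gamma\le U/2$, because $w_1=o(\sqrt{M_1/R_1})$. Since $h\ge0$, only the centrifugal term in \eqref{geo} can increase $|w|$. The total increase is at most
\be
C\sigma^2X^2\int_{M_1/4}^{\infty}\frac{dR}{R^3\sqrt{M_1/R}}\le C\sigma^2X^{-4},
\ee
which is $o(w_1)$ for $s<2$. Hence $|w|\le2w_1$ throughout, and $\gamma\le2$.

The momenta thus lie in a cylinder of height $4w_1$ and radius $2\sigma X/R$. This bounds the density:
\be\label{dens}
\frac{\rho}{\mu}\le\frac{128\pi C_F}{u}\,e^{-b_1}\frac{R}{R_1}\le\frac{R}{100R_1}.
\ee
The second inequality is our choice of $\psi_1$.

We can now recover \eqref{boot}. Since $S\le2\rho$, we have $0<2\mu-4\pi S\le2\mu$. By \eqref{evh}, $h$ stays positive and finite. Next use $p\le4w_1^2\rho$ and $|j|\le2w_1\rho$ in \eqref{dM} and \eqref{evg}, and integrate at fixed $r$ with $dt=dR/U$. The changes in $\ln M$ and $\Gamma$ are at most $Cw_1\sqrt{R_1/M_1}$ and $Cw_1$ respectively, and both tend to zero. Finally $\dot U=-M/R^2-4\pi Rp\simeq-M_1/R^2$, so that
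\be
U^2\simeq2M_1/R-\epsilon X^2\ge M_1/R .
\ee
This improves the last provisional bound, and it is the energy equation of the cycloid \eqref{cyc}. Since $M_1/R_1\to0$, every point of $\W$ with $U<0$ and $R\le3M$ has
\be\label{cross}
t\simeq2\pi u\,\epsilon^{-3/2},\qquad M\simeq uX^3 .
\ee
During the plunge the particle speeds are at most $2w_1/B\le C\sigma\epsilon^2$. As $t\le C\epsilon^{-3/2}$, this is again below $V/2$ for small $\sigma$.

Consider a point with $U<0$ and $R=qM$, where $\frac12\le q\le3$. There \eqref{dens} gives $R^2\rho\le M/(100R_1)\to0$. Equations~\eqref{MS} and \eqref{dM} then imply
\be\label{trans}
\partial_t(R-qM)\simeq-\sqrt{2/q},\qquad \frac{(R-qM)'}{B}\simeq1 .
\ee

\medskip\noindent{\it Global evolution}---It remains to remove the assumptions stated after \eqref{V}. Choose $r_*$ so large that the preceding estimates hold for $X\ge r_*$ and that the boundary in (ii) is $R=M$ for $r\ge r_*-3$. Put $t_*=\tau(r_*)$. Neither number depends on $\sigma$.

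On the part of $\D$ with $t\le t_*$ the dust variables $B^{\pm1},R^{-1},h,\lambda,\mu,\Gamma$ are bounded, and the reference solutions differ from dust by $O(\sigma^2)$. Apply the comparison with $V=\sqrt\sigma$ to a window whose tip $(T,X)$ is any point of this region. Let $E_*$ be the sum of $\alpha$, $\beta$, $\Theta$ and the suprema of $|h-\bar h|$, $|\lambda-\bar\lambda|$ and $|\mu-\bar\mu|$. While $E_*$ is small, $\Gamma/R$ is bounded by \eqref{evg}, and \eqref{evol} and \eqref{mom} give
\be
\dot E_*\le CE_*+C\sqrt\sigma,\qquad E_*(0)\le C\sqrt\sigma .
\ee
Thus $E_*\le C\sqrt\sigma$, and by \eqref{speed} the speeds are at most $C\sigma$. For small $\sigma$ this improves the assumed bound $\sqrt\sigma$. By continuity in time, the solution exists up to $t_*$ and stays close to dust. In particular the boundary remains spacelike, the speeds are below $(1+t)^{-4/3}/2$, and $R>M/2$ wherever $U<0$ and $r\ge r_*-3$. At the point $(t_*,r_*)$ we have $U<0$ and $R=q_*M$ with $0.9<q_*<1.1$.

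Beyond $t_*$ we continue the boundary of $\D$ as the level curve $R=q_*M$. Suppose that the assumptions after \eqref{V} hold up to some time. Every point with $t\ge t_*$ has $r\ge r_*$, so our estimates apply with $X=r$. They bound the quantities in the continuation criterion uniformly on finite time intervals, and they improve the speed bound to $V/2$. By \eqref{trans} the level curve is smooth and spacelike.

At fixed $t$, the points with $U<0$ and $R\le3M$ lie in the interval $\{r:t_1(r)<t\}$. On this interval $U<0$, and \eqref{trans} shows that $R-qM$ increases through each of its zeros. It therefore has at most one. Taking $q=q_*$ improves $R\ge M/2$ to $R\ge q_*M$. All the assumptions are recovered with a margin, so the solution exists for all time.

Taking $q=2$ gives exactly one apparent horizon $r_\AH(t)$, because $R<2M$ at the inner end of the interval and $R\gg M$ at the outer end. On it $U=-\Gamma$, and \eqref{dM} gives
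\begin{align}
B\,\frac{dr_\AH}{dt}&=\frac{1+8\pi R^2(p-j)}{1-8\pi R^2(\rho-j)},\nonumber\\
\frac{dM_\AH}{dt}&=\frac{4\pi R^2\Gamma(\rho+p-2j)}{1-8\pi R^2(\rho-j)} .\label{flux}
\end{align}
The flux $\rho+p-2j=\int(\gamma-w)^2\gamma^{-1}f\,d^3P$ is positive, since $f$ keeps its positive initial value at $P=0$. Hence the horizon is spacelike and its mass increases. Every shell reaches it in finite time, so $X=r_\AH(t)\to\infty$. From \eqref{bg} we have $a^3\simeq\frac92ut^2$, and \eqref{cross} becomes
\be
a\simeq(18\pi^2)^{1/3}\,\frac{u\,X^{2+s}}{2m},\qquad M_\AH\simeq uX^3 .
\ee
Eliminating $X$ gives Eq.~\eqref{main}.

For the event horizon, take $q=3$. By \eqref{trans}, $R-3M$ increases along outgoing light rays at its zeros. Rays that start outside this curve therefore stay outside and reach arbitrarily large $R$. Rays that start in the trapped region cannot cross the spacelike apparent horizon, and so do not escape. The event horizon thus lies between $R=2M$ and $R=3M$, where \eqref{cross} holds. This completes the proof.

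\medskip\noindent{\it Comoving apparent horizon}---Assumptions (i) and (ii) can be met for every $s\in(0,2)$. Take $h_0=\lambda_0=1$ and
\be\label{family}
R_0'^2=1-2mR_0^{-s},
\ee
continued smoothly through a throat at $r=0$. With $\epsilon_0=2mR_0^{-2-s}$, Eqs.~\eqref{MS} and \eqref{con} give $2\mu_0=1+\epsilon_0$ and $8\pi\rho_0=3+(1-s)\epsilon_0$. The density is positive if $s\le1$ or $2m\ge1$, and (i) holds.

The dust solution is $R=R_0L(t,\epsilon_0)$, where $\ddot L=-(1+\epsilon_0)/(2L^2)$ and $L=\dot L=1$ at $t=0$. Then $B=L+(2+s)\epsilon_0Z$, where $Z=-\partial L/\partial\epsilon_0$ obeys
\be
\ddot Z=\frac{1}{2L^2}+\frac{1+\epsilon_0}{L^3}\,Z,\qquad Z(0)=\dot Z(0)=0 .
\ee
Hence $Z$ increases and $B\ge L>0$. At turnaround $L=1+1/\epsilon_0$ and $Z=1/\epsilon_0^2$, so that
\be
\frac{4\pi\rho}{\mu}=\frac{4\pi\rho_0L}{\mu_0B}=\frac{3+(1-s)\epsilon_0}{3+s+\epsilon_0}<1,
\ee
and this ratio decreases afterwards. For $r\ge0$ the locus $R=M$, $U<0$ therefore has slope
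\be
\tau'=B\,\frac{\Gamma\,(1-4\pi\rho/\mu)}{\sqrt{1+\Gamma^2}}\in[0,B).
\ee
By reflection symmetry the solution is regular for $r<0$ up to the time $\tau(0)$. We join $\tau$ to the initial slice there by a straight line of small slope, which establishes (ii).

For $s=1$ the data \eqref{family} are a time slice of the McVittie metric, with uniform density and any $m>0$. For all data with $s=1$, the limit of $R_0(1-\Gamma_0^2)/2$ equals $m$. It is the ADM mass of the initial three-metric, which we call the seed mass. Equation~\eqref{main} gives
\be\label{comoving}
\lim_{t\to\infty}\frac{R_\AH(t)}{a(t)}=2\Big(\frac{2}{3\pi}\Big)^{2/3}m\approx0.71\,m .
\ee
The horizon becomes comoving. The limit is independent of $F$, of $\sigma$, and of the structure of the data at finite $r$.

\medskip\noindent{\it Slower than comoving apparent horizon}---If $1<s<2$, the seed mass vanishes and $3/4<k<1$. The black hole still grows without bound, but $R_\AH/a\to0$.

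\medskip\noindent{\it Faster than comoving apparent horizon}---If $0<s<1$, the seed mass is infinite, although the density contrast still decays at infinity. Now $1<k<3/2$ and $R_\AH/a\to\infty$.

To summarize, all three behaviours occur in solutions that are smooth on and outside the horizon and, like any Vlasov matter, obey the dominant and strong energy conditions. Within the class considered, the horizon becomes comoving exactly when the seed mass is finite and nonzero.

\medskip\noindent{\it Conclusions}---The behaviour proposed in \cite{FR} follows from the Einstein equations for a kinetic matter model, with radial flux through the horizon and with the limiting comoving radius given by \eqref{comoving}. The cases $s\neq1$ show that it cannot hold for every black hole with such a flux. The exponent and the coefficient in \eqref{main} are those of dust infall \cite{FG,Bertschinger}. What is new is that they survive velocity dispersion and angular momentum for infinite time in full general relativity. The physical reason is that matter from a distance $X$ carries specific angular momentum of order $\sigma X$, while the black hole it meets has a mass of order $X^3$.

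The growth found here is accretion, as \eqref{flux} shows. It depends on the supply of bound matter and is not an intrinsic response of the horizon to the expansion.

The result has three main limitations. The threshold $\sigma_0$ depends on the data and is not computed. In a hotter gas particles could miss the black hole and travel back out, and we have not shown that \eqref{main} persists. Spherical symmetry is also essential to the proof, and tidal torques can be expected to divert much of the infalling matter into a halo. Finally, we have set $\Lambda=0$. For $\Lambda>0$ and matter obeying the dominant energy condition, the area of a future outer trapping horizon is at most $4\pi/\Lambda$ \cite{HSN}, so comoving growth could last only for a finite epoch. The natural setting for \eqref{comoving} is therefore a long matter-dominated era, such as those considered for primordial black holes \cite{DeLuca}.

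\end{document}
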